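\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Pluricanonical extension by the maximum principle]
{Matsumura's extension problem in smooth K\"ahler families:
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32J27, 32Q15, 32W20, 32G05}
\keywords{Plurigenera, K\"ahler family, nef canonical bundle, maximum principle, $L^2$ extension}

\begin{abstract}
We give a short proof that pluricanonical forms extend, and that plurigenera are constant, in a smooth K\"ahler family whose fibers have nef canonical bundle. The theorem is due to Chen--Rao--Wang, Deng--Ning--Wang--Zhou and P\u{a}un. The written proofs rest on an $L^\infty$ estimate of Ko\l odziej type that is uniform in collapsing classes. We show that no such estimate is needed. The key step is one application of the maximum principle, which compares the twisted K\"ahler--Einstein potential with the solution of the same equation in a small multiple of its class. The loss in this comparison is harmless for the $L^2$ extension theorem.
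\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\Delta\subset\mathbb C$ be a disk centered at $0$, with coordinate $t$. A proper holomorphic map $f$ from a complex manifold $X$ onto $\Delta$ is \emph{K\"ahler} when $X$ carries a smooth closed real $(1,1)$-form that is positive along every fiber. If $f$ is also a submersion with connected fibers, we speak of a \emph{smooth K\"ahler family}. We write $X_t:=f^{-1}(t)$ and $P_m(X_t):=\dim H^0(X_t,mK_{X_t})$.

This paper concerns the smooth case of a question of S. Matsumura.

\begin{problem}[{\cite[Problem 1.8]{Mat22}}]\label{prob}
Suppose that $f:X\to\Delta$ is K\"ahler with connected fibers, that $K_X$ is $f$-nef, and that $X_0$ has simple normal crossings. Is each section of $mK_X|_{X_0}$ the restriction of a section of $mK_X$ defined near $X_0$?
\end{problem}

\subsection{The smooth family case}

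Y.-T. Siu proved that plurigenera are constant in smooth projective families \cite{Siu98,Siu02}, and M. P\u{a}un shortened the argument \cite{Pau07}. Siu conjectured the same for K\"ahler families \cite[Conjecture 2.1]{Siu02a}, where the first results go back to M. Levine \cite{Lev83}. The theorem below answers Problem~\ref{prob} for smooth families. It is the main theorem of J. Chen--S. Rao--K. Wang \cite[Theorem 1.2]{CRW26}. It was also proved by F. Deng--J. Ning--Z. Wang--X. Zhou \cite{DNWZ26}, who report an independent proof announced by P\u{a}un.

\begin{theorem}[{=Theorem~\ref{thm-extension}}]\label{thm-main}
Let $f:X\to\Delta$ be a smooth K\"ahler family in which every $K_{X_t}$ is nef, and let $m\geq1$. Then restriction maps $H^0(X,mK_{X/\Delta})$ onto $H^0(X_0,mK_{X_0})$, and $P_m(X_t)$ does not depend on $t\in\Delta$.
\end{theorem}

Y. Li--P\u{a}un--Wang--Zhou \cite{LPWZ26} have since removed the nefness assumption, using the K\"ahler minimal model program and an entropy argument. Logarithmic versions appear in \cite{LW26,HL26}. Our aim is only to simplify the proof of Theorem~\ref{thm-main}.

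The proofs in \cite{CRW26}, \cite{DNWZ26} and \cite[\S~2.2]{LPWZ26} share one plan, which we keep. On each fiber one takes the normalized twisted K\"ahler--Einstein potential $\phi_\varepsilon$ in the class of $K_{X_t}+\varepsilon\Omega$, where $\Omega$ is a K\"ahler form. These potentials vary plurisubharmonically, by work of G. Schumacher \cite{Sch12} and P\u{a}un \cite{Pau17}. Their limit as $\varepsilon\to0$ is then used as a weight in the Ohsawa--Takegoshi theorem.

The difficulty is to bound $\phi_\varepsilon$ from below on $X_0$, because the volume of the class may tend to zero. All three papers compare $\phi_\varepsilon$ with the envelope with minimal singularities, up to a constant independent of $\varepsilon$. In \cite[\S~2]{CRW26} this $L^\infty$ estimate is proved with Monge--Amp\`ere capacities and a De Giorgi iteration, following \cite{BEGZ10}. In \cite{DNWZ26} it is quoted from \cite{DNGG23}. Other proofs of the estimate use auxiliary equations and iteration \cite{GPTW21}, envelopes \cite{GL21}, or the Calabi--Yau theorem and the heat kernel \cite{GSS26}.

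\subsection{The simplification}

We neither use nor reprove that estimate. Write $\psi_\alpha$ for the normalized potential attached to a form $\alpha$ with K\"ahler class on the $n$-dimensional fiber $X_0$. For the forms $\alpha$ in question and an $m$-canonical section $s$ with $|s|\leq1$, the maximum principle gives at once
\begin{equation}\label{eq-intro}
\psi_\alpha\ \geq\ \frac1m\log|s|^2+\psi_{\delta\alpha}+n\log\delta,
\qquad 0<\delta<1.
\end{equation}
The possibly collapsing volume cancels in this comparison. We have no uniform lower bound for the error term $\psi_{\delta\alpha}$, and we need none. It is a potential in a small class, so for one fixed $\delta=\delta(m)$ the integral of $e^{-(m-1)\psi_{\delta\alpha}}$ is uniformly bounded. This is all that $L^2$ extension requires.

Apart from textbook facts, the proof of Theorem~\ref{thm-main} quotes three results, each of which is also used in \cite{CRW26}: the Aubin--Yau theorem, the uniform integrability of quasi-plurisubharmonic functions on a fixed manifold, and J. Cao's extension theorem. We include the Schumacher--P\u{a}un computation, and we get the upper bound on $\phi_\varepsilon$ from the mean value inequality. Thus no capacities, extremal envelopes, singular Monge--Amp\`ere measures or iterations occur. The earlier proofs show in addition that the limit weight has minimal singularities on $X_0$. Ours does not, and the theorem does not need it.

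The devices behind \eqref{eq-intro} are known. Convex combinations as subsolutions, at the cost of a term $n\log\delta$, are standard; see for instance R. Berman \cite{Ber19}. Combining an auxiliary Monge--Amp\`ere equation with the $\alpha$-invariant is the method of B. Guo--D. H. Phong--F. Tong \cite{GPT23}. Our contribution is the observation that a single comparison with the class $\delta\alpha$ already suffices for extension.

Section~\ref{sec-estimate} proves \eqref{eq-intro} and the resulting integral bound, and Section~\ref{sec-extension} deduces Theorem~\ref{thm-main}. Section~\ref{sec-one-fiber} is a supplement showing that sections still extend when only $K_{X_0}$ is assumed nef. The separate results of \cite{CRW26} on openness of nefness and on singular central fibers are not treated here.

\section{A preliminary estimate}\label{sec-estimate}

We write $dd^c=\sqrt{-1}\,\partial\bar\partial$. In this section $(M,\omega)$ is a connected compact K\"ahler manifold of dimension $n\geq1$, and $\mu$ is a smooth positive volume form with $\int_M\mu=1$.

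\subsection{Two classical results}

\begin{theorem}[{\cite{Aub78}, \cite[Theorem 4]{Yau78}}]\label{thm-AY}
Let $\alpha$ be a smooth closed real $(1,1)$-form on $M$ whose class is K\"ahler, and let $\nu$ be a smooth positive volume form. There is exactly one $\psi\in C^\infty(M,\mathbb R)$ with $\alpha+dd^c\psi>0$ and $(\alpha+dd^c\psi)^n=e^\psi\nu$.
\end{theorem}

\begin{theorem}[{\cite[Proposition 2.1]{Tia87}}]\label{thm-Tian}
There are $a,A>0$, depending only on $(M,\omega,\mu)$, such that
\[
\int_Me^{-a(v-\sup_Mv)}\,\mu\leq A
\]
for all $v\in C^\infty(M,\mathbb R)$ with $\omega+dd^cv\geq0$.
\end{theorem}

For $\alpha$ as in Theorem~\ref{thm-AY}, put $V_\alpha:=\int_M\alpha^n>0$ and let $\psi_\alpha$ be the solution of
\begin{equation}\label{eq-MA}
(\alpha+dd^c\psi_\alpha)^n=V_\alpha\,e^{\psi_\alpha}\mu,
\qquad \alpha+dd^c\psi_\alpha>0.
\end{equation}
Integration gives $\int_Me^{\psi_\alpha}\mu=1$. In particular $\sup_M\psi_\alpha\geq0$.

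\subsection{Comparison with a small multiple of the class}

Let $L$ be a holomorphic line bundle on $M$ with a smooth Hermitian metric of curvature form $\theta$. Let $m\geq2$, let $s\in H^0(M,mL)$ be nonzero with $|s|\leq1$, and put
\[
u:=\frac1m\log|s|^2\leq0.
\]
Outside the zero set of $s$, the function $u$ is smooth and $\theta+dd^cu=0$.

\begin{lemma}\label{lem-comparison}
Let $\alpha\geq\theta$ be a smooth closed real $(1,1)$-form whose class is K\"ahler, and let $0<\delta<1$. Then
\[
\psi_\alpha\ \geq\ u+\psi_{\delta\alpha}+n\log\delta\qquad\text{on }M.
\]
\end{lemma}

\begin{proof}
The function $F:=\psi_\alpha-\psi_{\delta\alpha}-(1-\delta)u$ tends to $+\infty$ at the zeros of $s$. It therefore attains its minimum at a point $x$ near which it is smooth. Since $dd^cF\geq0$ and $\alpha+dd^cu\geq0$ at $x$, we have there
\[
\alpha+dd^c\psi_\alpha
\ \geq\ (\delta\alpha+dd^c\psi_{\delta\alpha})+(1-\delta)(\alpha+dd^cu)
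\ \geq\ \delta\alpha+dd^c\psi_{\delta\alpha}\ >\ 0.
\]
Take $n$-th powers and use \eqref{eq-MA}. As $V_{\delta\alpha}=\delta^nV_\alpha$, the volume cancels and we get $e^{\psi_\alpha(x)}\geq\delta^ne^{\psi_{\delta\alpha}(x)}$. Since $u\leq0$, it follows that $F\geq F(x)\geq n\log\delta$. Finally, $(1-\delta)u\geq u$.
\end{proof}

\begin{proposition}\label{prop-integral}
There is a constant $C_m$, depending only on $(M,\omega,\mu)$ and $m$, such that
\[
\int_M|s|^2e^{-(m-1)\psi_\alpha}\,\mu\leq C_m
\]
for every smooth closed real $(1,1)$-form $\alpha$ with K\"ahler class and $\theta\leq\alpha\leq\omega$.
\end{proposition}

\begin{proof}
Take $a,A$ from Theorem~\ref{thm-Tian} and fix $0<\delta<1$ with $(m-1)\delta\leq a$. Put $v:=\psi_{\delta\alpha}/\delta$. Then $\omega+dd^cv\geq\alpha+dd^cv>0$ and $\sup_Mv\geq0$. Since $|s|^2=e^{mu}\leq e^{(m-1)u}$, Lemma~\ref{lem-comparison} gives
\[
|s|^2e^{-(m-1)\psi_\alpha}
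\ \leq\ \delta^{-n(m-1)}e^{-(m-1)\delta v}
\ \leq\ \delta^{-n(m-1)}e^{-a(v-\sup_Mv)}.
\]
So $C_m:=\delta^{-n(m-1)}A$ works.
\end{proof}

\section{Extension in smooth families with nef canonical bundle}\label{sec-extension}

Let $f:X\to\Delta$ be as in Theorem~\ref{thm-main}, and let $n$ be the fiber dimension. We may assume $n\geq1$. Until the proof of Theorem~\ref{thm-extension} we work near $X_0$. Shrink $\Delta$ and add a large multiple of $\sqrt{-1}\,dt\wedge d\bar t$ to the given fiberwise positive form. This produces a K\"ahler form $\Omega$ on $X$. We use $dt$ to identify $K_{X/\Delta}$ with $K_X$.

Choose a smooth Hermitian metric $h$ on $K_{X/\Delta}$. In local coordinates $(z_1,\dots,z_n,t)$, let $e^{-\Phi}$ be the squared norm of the frame $\eta=dz_1\wedge\dots\wedge dz_n$. The expressions
\[
\theta:=dd^c\Phi,\qquad
\mu_t:=\bigl(e^{\Phi}\sqrt{-1}^{\,n^2}\eta\wedge\bar\eta\bigr)\big|_{X_t}
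\]
define the curvature form of $h$ on $X$ and a volume form on each $X_t$. We scale $h$ so that $\int_{X_0}\mu_0=1$.

For $0<\varepsilon\leq1$, put $\alpha_\varepsilon:=\theta+\varepsilon\Omega$. Since $K_{X_t}$ is nef, the class of $\alpha_\varepsilon|_{X_t}$ is K\"ahler. Its volume $V_\varepsilon:=\int_{X_t}\alpha_\varepsilon^n$ is independent of $t$, by Stokes' theorem.

\subsection{The fiberwise potentials}

By Theorem~\ref{thm-AY}, there is a unique function $\phi_\varepsilon$ on $X$ whose restriction to each fiber $X_t$ is smooth and satisfies
\begin{equation}\label{eq-KE}
(\alpha_\varepsilon+dd^c\phi_\varepsilon)^n=V_\varepsilon\,e^{\phi_\varepsilon}\mu_t,
\qquad
\alpha_\varepsilon+dd^c\phi_\varepsilon>0
\qquad\text{on }X_t.
\end{equation}
Integration gives $\int_{X_t}e^{\phi_\varepsilon}\mu_t=1$.

\begin{lemma}\label{lem-upper}
Each $\phi_\varepsilon$ is smooth on $X$. The functions $\phi_\varepsilon$ are locally bounded above, uniformly in $\varepsilon$.
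\end{lemma}

\begin{proof}
Fix $\varepsilon$ and $b\in\Delta$, and trivialize the family smoothly near $X_b$. For $k\geq0$ and $0<\gamma<1$, the map
\[
(t,v)\longmapsto\log\frac{(\alpha_\varepsilon|_{X_t}+dd^c_{X_t}v)^n}{V_\varepsilon\,\mu_t}-v
\]
is smooth from a neighborhood of $(b,\phi_\varepsilon|_{X_b})$ in $\Delta\times C^{k+2,\gamma}(X_b)$ to $C^{k,\gamma}(X_b)$. Its derivative in $v$ at that point is $w\mapsto\operatorname{tr}(dd^cw)-w$, with the trace taken in the K\"ahler metric of \eqref{eq-KE}. This operator is invertible. The implicit function theorem gives solutions depending smoothly on $t$, and they equal $\phi_\varepsilon|_{X_t}$ by elliptic regularity and uniqueness. As $k$ is arbitrary, $\phi_\varepsilon$ is smooth.

On a relatively compact product chart, choose $B>0$ with $\alpha_1\leq B\,dd^c|z|^2$ along the fibers. For fixed $t$, the function $z\mapsto\phi_\varepsilon+B|z|^2$ is plurisubharmonic (psh), and hence so is its exponential. The mean value inequality in $z$ gives, on a smaller chart,
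\[
e^{\phi_\varepsilon(z,t)}\leq C\int_{X_t}e^{\phi_\varepsilon}\mu_t=C,
\]
with $C$ independent of $z$, $t$ and $\varepsilon$.
\end{proof}

The next statement is due to P\u{a}un \cite[\S~3.2]{Pau17}, following Schumacher \cite{Sch12}. Their identity is needed at only one point of each fiber, where it is quickly checked.

\begin{proposition}\label{prop-positive}
The form $\tau:=\alpha_\varepsilon+dd^c\phi_\varepsilon$ is semipositive on $X$.
\end{proposition}

\begin{proof}
Define a smooth function $c$ on $X$ by $\tau^{n+1}=(n+1)\,c\,\tau^n\wedge\sqrt{-1}\,dt\wedge d\bar t$. If $\tau=dd^cp$ in a chart, then
\begin{equation}\label{eq-c}
c=p_{t\bar t}-\sum_{i,j}p^{\bar ji}\,p_{t\bar j}\,p_{i\bar t},
\end{equation}
where $(p^{\bar ji})$ is the inverse of the positive definite $n\times n$ matrix $(p_{i\bar j})$. It suffices to show that $c\geq0$.

Let $x$ be a minimum point of $c$ on a fiber $X_b$. After an affine change of coordinates preserving $t$, we have $p_{i\bar j}(x)=\delta_{ij}$ and $p_{t\bar j}(x)=0$. Differentiating \eqref{eq-c} along the fiber gives, at $x$,
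\[
0\leq\sum_kc_{k\bar k}
=\sum_kp_{t\bar tk\bar k}-\sum_{j,k}|p_{t\bar jk}|^2-\sum_{j,k}|p_{t\bar j\bar k}|^2.
\]
Equation \eqref{eq-KE} reads $\log\det(p_{i\bar j})=\Phi+\phi_\varepsilon+\log(V_\varepsilon/n!)$, and $dd^c(\Phi+\phi_\varepsilon)=\tau-\varepsilon\Omega$. Applying $\partial_t\partial_{\bar t}$ gives, at $x$,
\[
\sum_kp_{t\bar tk\bar k}-\sum_{j,k}|p_{t\bar jk}|^2=p_{t\bar t}-\varepsilon\Omega_{t\bar t}.
\]
The left side is nonnegative by the previous display. Hence $c(x)=p_{t\bar t}(x)\geq\varepsilon\Omega_{t\bar t}(x)>0$.
\end{proof}

\subsection{The limit metric}

As in \cite[\S~2.2]{LPWZ26}, put
\[
\Psi_k:=\Bigl(\sup_{j\geq k}\phi_{1/j}\Bigr)^*,
\qquad
\Psi:=\lim_{k\to\infty}\Psi_k,
\]
where $^*$ is the upper semicontinuous regularization on $X$. The sequence $\Psi_k$ decreases, and $\Psi\geq\limsup_j\phi_{1/j}$ at every point.

\begin{proposition}\label{prop-limit}
Let $m\geq2$ and $0\neq s\in H^0(X_0,mK_{X_0})$. Then
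\begin{equation}\label{eq-L2}
\int_{X_0}|s|^2_{h^m}\,e^{-(m-1)\Psi}\,\mu_0<\infty.
\end{equation}
Moreover, $he^{-\Psi}$ is a singular metric on $K_{X/\Delta}$ with semipositive curvature, and $\Psi|_{X_0}\not\equiv-\infty$.
\end{proposition}

\begin{proof}
Scale $s$ so that $|s|_{h^m}\leq1$, and choose a K\"ahler form $\omega\geq\alpha_1|_{X_0}$ on $X_0$. Apply Proposition~\ref{prop-integral} with $M=X_0$, $L=K_{X_0}$, $\mu=\mu_0$ and $\alpha=\alpha_{1/j}|_{X_0}$, for which $\psi_\alpha=\phi_{1/j}|_{X_0}$. By Fatou's lemma,
\[
\int_{X_0}|s|^2_{h^m}\,e^{-(m-1)\Psi}\mu_0
\leq\liminf_{j\to\infty}\int_{X_0}|s|^2_{h^m}\,e^{-(m-1)\phi_{1/j}}\mu_0
\leq C_m.
\]
This proves \eqref{eq-L2}, and shows that $\Psi$ is finite almost everywhere on $X_0$.

By Proposition~\ref{prop-positive}, $\phi_{1/j}$ is $\alpha_{1/k}$-psh for $j\geq k$. By Lemma~\ref{lem-upper}, so is $\Psi_k$. Since $X$ is connected and $\Psi\not\equiv-\infty$, the decreasing limit $\Psi$ is $\alpha_{1/k}$-psh for every $k$. Therefore $\theta+dd^c\Psi\geq0$.
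\end{proof}

\subsection{Extension of sections and invariance of plurigenera}

We use the Ohsawa--Takegoshi theorem in the following form.

\begin{theorem}[{\cite[Theorem 1.1]{Cao17}}]\label{thm-OT}
Let $X$ be a K\"ahler manifold and $f:X\to\Delta$ a proper holomorphic submersion. Let $(L,h_L)$ be a singular Hermitian line bundle on $X$ with semipositive curvature, whose local weights are not identically $-\infty$ on $X_0$. If $s\in H^0(X_0,K_{X_0}+L)$ is square integrable with respect to $h_L$, then some $S\in H^0(X,K_X+L)$ restricts to $s\wedge dt$ on $X_0$.
\end{theorem}

We now return to the original disk.

\begin{theorem}\label{thm-extension}
Let $f:X\to\Delta$ be a smooth K\"ahler family in which every $K_{X_t}$ is nef, and let $m\geq1$. Then restriction maps $H^0(X,mK_{X/\Delta})$ onto $H^0(X_0,mK_{X_0})$, and $P_m(X_t)$ does not depend on $t\in\Delta$.
\end{theorem}

\begin{proof}
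\noindent\textbf{Step 1. Extension near a fiber.}
Let $0\neq s\in H^0(X_0,mK_{X_0})$, and work over the smaller disk chosen above. If $m=1$, apply Theorem~\ref{thm-OT} to the trivial bundle. If $m\geq2$, apply it to $L=(m-1)K_{X/\Delta}$ with $h_L=(he^{-\Psi})^{m-1}$. The squared $L^2$ norm of $s$ is the integral in \eqref{eq-L2}, so the hypotheses hold by Proposition~\ref{prop-limit}. Thus $s$ extends to a neighborhood of $X_0$. The same argument applies to every fiber $X_b$.

\smallskip
\noindent\textbf{Step 2. Passage to the whole disk.}
The sheaf $\mathcal E:=f_*\mathcal O_X(mK_{X/\Delta})$ is coherent by Grauert's theorem. It is torsion free, hence locally free of some rank $r$. For $b\in\Delta$, consider the restriction map
\[
\mathcal E_b/(t-b)\mathcal E_b\longrightarrow H^0(X_b,mK_{X_b}).
\]
It is injective, because a section vanishing on $X_b$ is divisible by $t-b$. It is surjective by Step~1. Hence $P_m(X_b)=r$ for all $b$. Finally, Cartan's Theorem~A shows that $H^0(X,mK_{X/\Delta})=H^0(\Delta,\mathcal E)$ maps onto $\mathcal E_0/t\mathcal E_0$.
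\end{proof}

\section{Extension from a single nef fiber}\label{sec-one-fiber}

This section is not needed for Theorem~\ref{thm-main}. Chen--Rao--Wang weaken the hypothesis to nefness of $K_{X_0}$ by proving that nefness is open, through a study of rational curves \cite[\S~4]{CRW26}. For extension from $X_0$, one can bypass this with a theorem of J.-P. Demailly and P\u{a}un \cite[Theorem 0.9]{DP04}. Over a disk, it says that there is a countable set $\Sigma\subset\Delta$ such that the K\"ahler cones of the fibers $X_t$, $t\notin\Sigma$, are invariant under parallel transport for the $(1,1)$-part of the Gauss--Manin connection.

\begin{proposition}\label{prop-one-fiber}
Let $f:X\to\Delta$ be a smooth K\"ahler family with $K_{X_0}$ nef, and let $m\geq1$. Then restriction maps $H^0(X,mK_{X/\Delta})$ onto $H^0(X_0,mK_{X_0})$, and $P_m(X_t)$ is constant near $0$.
\end{proposition}

\begin{proof}
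Shrink $\Delta$ and define $\alpha_\varepsilon$ as in Section~\ref{sec-extension}. The set $U_\varepsilon$ of those $t$ for which $\alpha_\varepsilon|_{X_t}$ has K\"ahler class is open and contains $0$, so it is not contained in $\Sigma$. These classes are of type $(1,1)$ and flat for the Gauss--Manin connection. Hence $\Delta\setminus U_\varepsilon\subset\Sigma$, and $X\setminus f^{-1}(U_\varepsilon)$ is a closed pluripolar set.

Lemma~\ref{lem-upper} and Proposition~\ref{prop-positive} give a smooth $\alpha_\varepsilon$-psh function $\phi_\varepsilon$ over $U_\varepsilon$. The upper bound in Lemma~\ref{lem-upper} was proved fiber by fiber, so it is uniform near the missing fibers too. By the removable singularity theorem \cite[Chapter I, Theorem 5.24]{Dem12}, $\phi_\varepsilon$ extends to an $\alpha_\varepsilon$-psh function on $X$ with the same local upper bounds.

Proposition~\ref{prop-limit} and the proof of Theorem~\ref{thm-extension} for $b=0$ now apply unchanged. They give the surjectivity and $P_m(X_0)=r$. For $t$ near $0$, the injectivity in Step~2 and upper semicontinuity give $r\leq P_m(X_t)\leq P_m(X_0)$.
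\end{proof}

The neighborhood obtained here may depend on $m$. The openness theorem of \cite{CRW26} gives one that does not.

\end{document}
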